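\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cs}{C^*}
\newcommand{\OLM}{\mathsf{Oracle_{LM}}}
\newcommand{\OLR}{\mathsf{Oracle_{LR}}}
\newcommand{\MM}{\textsc{Min Makespan}}
\newcommand{\RA}{\textsc{Restricted Assignment}}
\newcommand{\hi}{\hat{\imath}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the $\sqrt3$ Bound for Scheduling\\ on Unrelated Machines with Trusted Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makespan minimization on unrelated machines has a classical $2$-approximation, due to Lenstra, Shmoys, and Tardos. Schieber, Shachnai, and Tamir recently showed that the ratio drops to $\sqrt3$ if the algorithm may name one threshold and learn from a trusted oracle which machines run a job longer than this threshold in an optimal schedule.

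We give a short, self-contained proof of their theorem. To each machine named by the oracle we attach an extra machine with room for one job. This turns the advice into an ordinary scheduling instance, which is handled by the same rounding lemma that gives the factor $2$. The ratio $\sqrt3$ then follows from one weighted average. The argument also recovers their ratio of $\frac{\sqrt{33}+1}{4}\approx1.686$ for \RA. For the oracle that also reveals one long job on each named machine, it improves their ratio from $\frac{1+\sqrt5}{2}\approx1.618$ to $\frac{\sqrt{17}-1}{2}\approx1.562$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Minimizing the makespan on unrelated machines ($R||C_{\max}$, or \MM) is a central problem in approximation algorithms. Lenstra, Shmoys, and Tardos~\cite{LST90} obtained a ratio of $2$ by rounding a linear program (LP), and no smaller constant is known to be achievable in polynomial time. Schieber, Shachnai, and Tamir~\cite{SST26} asked what correct information about an optimal schedule suffices to do better. Their main theorem states that one bit per machine, obtained in a single query, gives a ratio of $\sqrt3$. In this paper we prove this theorem by a direct reduction to scheduling without advice.

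\paragraph{Problems Studied.}
In \MM\ we are given a nonempty set $J$ of jobs and a set $M$ of machines. Job $j$ has length $p_{ij}\in\mathbb{Z}^+\cup\{\infty\}$ on machine $i$, and this length is finite for at least one $i$. A schedule assigns every job to a machine, which runs its jobs one after another from time $0$. The \emph{load} of a machine is the total length of its jobs, and we wish to minimize the largest load, called the \emph{makespan}. We write $\cs$ for the optimal makespan. In \RA, all finite lengths of job $j$ equal a common value $p_j$.

We consider two of the oracles of~\cite{SST26}. Both hold a fixed optimal schedule $\OPT$. The algorithm names a threshold $\ell>0$, and a job is \emph{long} if its length in $\OPT$ is greater than $\ell$. The \emph{long job machines} oracle $\OLM$ returns the set $M_L$ of machines that have at least one long job in $\OPT$. The \emph{long jobs representative} oracle $\OLR$ also returns, for each $i\in M_L$, one long job $r(i)$ that $\OPT$ runs on $i$. Neither oracle reveals $\cs$.

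\subsection{Our Contributions}
\label{sec:contributions}

Our main contribution is a simpler proof of~\cite[Theorem~2.3]{SST26}: with one query to $\OLM$, a schedule of makespan at most $\sqrt3\,\cs$ can be found in polynomial time (Theorem~\ref{thm:main}). The only outside facts we use are Hall's marriage theorem, and that a maximum bipartite matching and a vertex of a rational polytope can be computed in polynomial time (see, e.g.,~\cite{GLS88}). In particular, we prove the classical factor $2$ along the way.

A few more lines give the other two results in Table~\ref{tab:results}, one of which improves on~\cite{SST26}. We do not revisit the hardness results of that paper, or its results for \textsc{Graph Balancing} and \textsc{Santa Claus}.

\begin{table}[tbh]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|c|}
\hline
Problem & Oracle & Ratio in~\cite{SST26} & Ratio here & Theorem\\
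\hline
\MM & $\OLM$ & $1.732$ & $1.732$ & \ref{thm:main}\\
\hline
\MM & $\OLR$ & $1.618$ & $\mathbf{1.562}$ & \ref{thm:LR}\\
\hline
\RA & $\OLM$ & $1.686$ & $1.686$ & \ref{thm:RA}\\
\hline
\end{tabular}
\caption{\small Approximation ratios with a single query, rounded to three decimals.}
\label{tab:results}
\end{table}

\paragraph{Organization.}
We next compare the two proofs and discuss earlier work. Sections~\ref{sec:warmup} and~\ref{sec:LM} contain the entire proof of the main theorem. Section~\ref{sec:LR} treats $\OLR$, Section~\ref{sec:RA} treats \RA, and Section~\ref{sec:discussion} closes with an open question.

\subsection{Techniques}
\label{sec:tech}

\paragraph{The original proof.}
The proof in~\cite{SST26} starts from the guess that every machine in $M_L$ has exactly one long job. It encodes the guess in a new LP and distinguishes three cases according to the feasibility and the value of this LP. In the main case it passes to a second, weaker LP, shows that the support of a vertex is a pseudo-forest, and extracts a matching from this graph. The ratio comes from optimizing a nested max--min expression in two parameters.

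\paragraph{Advice as an ordinary instance.}
We give every $i\in M_L$ a \emph{twin} $\hi$, a new machine with deadline $1$ on which jobs take unit time. Moving one long job from $i$ to $\hi$ lowers the load of $i$ by more than $\ell$, however many long jobs remain on $i$. We can therefore reduce the deadline of $i$ by $\ell$ and make no assumption about its remaining jobs. This removes the guess and the three cases. Since a twin is a machine like any other, no new LP or rounding argument is needed. For \emph{every} threshold $\ell$ we get makespan at most $\max\{\cs+\ell,\,3\cs-2\ell\}$. Averaging the second term with the classical bound replaces the two-parameter optimization.

\paragraph{What we borrow.}
From~\cite{SST26} we take the value of the threshold, the use of the classical schedule as a fallback, and the idea of charging only $\ell$ for a long job. The rounding graph of that paper already has two vertices for each machine in $M_L$, and our two load bounds appear there in the main case. Machines that hold a single job are also familiar from the rounding of Shmoys and Tardos~\cite{ST93}. Section~\ref{sec:warmup} is classical. Lemma~\ref{lem:round} is a form of the rounding theorem of~\cite{LST90}, proved by a standard rank count, and the binary search is the dual approximation method of Hochbaum and Shmoys~\cite{HS87}.

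\subsection{Prior Work}
\label{sec:related}

\paragraph{Oracle-free results.}
Besides giving the $2$-approximation, Lenstra et al.~\cite{LST90} proved that any ratio below $3/2$ is NP-hard to achieve. Shchepin and Vakhania~\cite{SV05} sharpened the upper bound to $2-1/|M|$.

\paragraph{Trusted advice.}
The oracles above were defined in~\cite{SST26}, which contains the only earlier proof of the $\sqrt3$ bound that we know of. The closest other work is by Verschae and Wiese~\cite[Theorem~9 of the arXiv version]{VW14}. They obtained a ratio of $5/3$ when it is known which machines run a job longer than $\frac23\cs$, using the fact that such a machine has room for only one job longer than $\frac13\cs$. Lemma~\ref{lem:twin} gives the same ratio at $\ell=\frac23\cs$. Their threshold depends on the unknown optimum, whereas in~\cite{SST26} and here the algorithm must choose the threshold itself.

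\paragraph{Learning-augmented approximation.}
Advice that may contain errors has been studied by Baba, Bampis, and Mitropoulos~\cite{BBM26}, who use predicted assignments of long jobs for \MM, and by Xefteris~\cite{X26} for \RA. In both works the predictions assign jobs to machines, while $\OLM$ names no job at all.

\section{Minimizing Makespan on Unrelated Machines}
\label{sec:makespan}

We first prove the oracle-free rounding lemma. We then apply it twice, once before the query and once after it.

\subsection{Warmup: Machines with Deadlines}
\label{sec:warmup}

A \emph{deadline instance} consists of jobs, machines, lengths $q_{ij}\in\mathbb{Z}^+\cup\{\infty\}$, and an integer deadline $d_i$ for each machine $i$. A schedule \emph{meets} the deadlines if each machine $i$ has load at most $d_i$. It \emph{nearly meets} them if, for each $i$,
\begin{center}
every job on machine $i$ has length at most $d_i$ and starts strictly before time $d_i$.
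\end{center}

\begin{lemma}
\label{lem:round}
There is a polynomial-time algorithm that, given a deadline instance, either finds a schedule that nearly meets the deadlines or correctly reports that they cannot be met.
\end{lemma}

\begin{figure}[!ht]
\centering
\fbox{%
\begin{minipage}{0.75\linewidth}
\small
\begin{align}
\textstyle\sum_i x_{ij}&=1 &&\text{for every job } j \label{eq:job}\\
\textstyle\sum_j q_{ij}x_{ij}&\le d_i &&\text{for every machine } i \label{eq:machine}\\
x&\ge0 \nonumber
\end{align}
\end{minipage}}
\caption{\small The assignment LP. It has a variable $x_{ij}$ only when $q_{ij}\le d_i$.}
\label{fig:lp}
\end{figure}

\begin{proof}
A schedule that meets the deadlines is a $0/1$ solution of the LP in Figure~\ref{fig:lp}, so we may report failure if the LP is infeasible. Otherwise, compute a vertex $x$. In the matrix of \eqref{eq:job}--\eqref{eq:machine}, the columns of the positive variables are linearly independent: a dependence $z\ne0$ among them would make both $x+\epsilon z$ and $x-\epsilon z$ feasible for small $\epsilon>0$.

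Call a job \emph{split} if at least two of its variables are positive. For a set $S$ of split jobs, let $N(S)$ be the set of machines $i$ with $x_{ij}>0$ for some $j\in S$. The jobs in $S$ have at least $2|S|$ positive variables, and the columns of these variables vanish outside the $|S|+|N(S)|$ rows of $S$ and $N(S)$. By independence, $|N(S)|\ge|S|$. This is Hall's condition, so we can match the split jobs to distinct machines using only pairs with $x_{ij}>0$.

Let machine $i$ first run the jobs with $x_{ij}=1$, and then the split job matched to it, if there is one. This schedules every job, and only pairs with $q_{ij}\le d_i$ are used. By~\eqref{eq:machine}, the jobs with $x_{ij}=1$ end by time $d_i$, and a matched job $k$ starts no later than $d_i-q_{ik}x_{ik}<d_i$.
\end{proof}

Since $\cs$ is unknown, we use the lemma inside a binary search.

\begin{corollary}
\label{cor:search}
Let $I_1,I_2,\dots$ be deadline instances, each constructible in polynomial time, such that the deadlines of $I_t$ can be met whenever $t\ge\cs$. Then in polynomial time we can find a positive integer $t\le\cs$ and a schedule that nearly meets the deadlines of $I_t$.
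\end{corollary}

\begin{proof}
Maintain integers $a<b$ such that $a<\cs$ and Lemma~\ref{lem:round} finds a schedule for $I_b$. Start with $a=0$ and $b=\sum_j\min_ip_{ij}\ge\cs$. While $b>a+1$, apply the lemma to $I_c$ for $c=\lfloor(a+b)/2\rfloor$. If it finds a schedule, set $b=c$. Otherwise $c<\cs$, and we set $a=c$. At the end, take $t=b=a+1\le\cs$.
\end{proof}

Apply the corollary with $I_t$ equal to the input instance with all deadlines set to $t$. We obtain the classical guarantee of~\cite{LST90}: a positive integer $T\le\cs$ and a schedule $\sigma_0$ in which every job has length at most $T$ and starts before time $T$. Thus $\sigma_0$ has makespan at most $2T$. We fix $T$ and $\sigma_0$ from now on.

\subsection{The Long Job Machines Oracle}
\label{sec:LM}

\begin{lemma}
\label{lem:twin}
Given the answer $M_L$ of $\OLM$ for any threshold $\ell>0$, we can find in polynomial time a schedule in which
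\begin{enumerate}
\item[(i)] each machine outside $M_L$ has load at most $\cs+\ell$, and
\item[(ii)] each machine in $M_L$ runs jobs of total length at most $2(\cs-\ell)$ and at most one further job, whose length is at most $\cs$.
\end{enumerate}
In particular, its makespan is at most $\max\{\cs+\ell,\;3\cs-2\ell\}$.
\end{lemma}

\begin{proof}
Add a twin $\hi$ for every $i\in M_L$, and define the deadline instance $I_t$ on the job set $J$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}
\hline
Machine & Length of job $j$ & Deadline\\
\hline
$i\in M\setminus M_L$ & $p_{ij}$ if $p_{ij}\le\ell$, otherwise $\infty$ & $t$\\
$i\in M_L$ & $p_{ij}$ & $\lfloor t-\ell\rfloor$\\
the twin $\hi$ of $i\in M_L$ & $1$ if $p_{ij}\le t$, otherwise $\infty$ & $1$\\
\hline
\end{tabular}
\end{center}

Let $t\ge\cs$. Take $\OPT$ and, for each $i\in M_L$, move one long job $j$ from $i$ to $\hi$. As $p_{ij}\le\cs\le t$, this job has length $1$ on $\hi$. The load left on $i$ is an integer smaller than $t-\ell$. A machine outside $M_L$ has no long job, and its load is at most $t$. Hence the deadlines of $I_t$ can be met.

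Corollary~\ref{cor:search} now gives some $t\le\cs$ and a schedule that nearly meets the deadlines of $I_t$. On a machine $i\in M\setminus M_L$, every job starts before $t$ and has length at most $\ell$, which gives~(i). On a machine $i\in M_L$, every job starts before $t-\ell$ and has length at most $t-\ell$, so the load is at most $2(\cs-\ell)$. (This holds also if $i$ is empty, since $i\in M_L$ implies $\cs>\ell$.) The twin $\hi$ receives at most one job $j$, because a second job could not start before time $1$, and this job has $p_{ij}\le t\le\cs$. Moving it from $\hi$ back to $i$ gives~(ii).
\end{proof}

\begin{theorem}[Schieber, Shachnai, and Tamir~\cite{SST26}]
\label{thm:main}
\MM\ has a polynomial-time $\sqrt3$-approximation algorithm that queries $\OLM$ once.
\end{theorem}

\begin{proof}
Let $\alpha=\sqrt3-1$. Query the oracle with $\ell=\alpha T$, and return the better of $\sigma_0$ and the schedule of Lemma~\ref{lem:twin}. The makespan is at most the larger of $\cs+\alpha T$ and $\min\{2T,\,3\cs-2\alpha T\}$. The first quantity is at most $(1+\alpha)\cs=\sqrt3\,\cs$, since $T\le\cs$. For the second, we bound the minimum by a weighted average:
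\[
\min\{2T,\;3\cs-2\alpha T\}\;\le\;\frac{\alpha\cdot2T+(3\cs-2\alpha T)}{\alpha+1}\;=\;\frac{3\cs}{1+\alpha}\;=\;\sqrt3\,\cs.\qedhere
\]
\end{proof}

The irrational threshold needs no real arithmetic. Replacing $\ell$ by $\lfloor\ell\rfloor+\frac12$ changes neither the oracle's answer nor the instances $I_t$, and $\lfloor\ell\rfloor=\lfloor\sqrt{3T^2}\rfloor-T$ is found by taking an integer square root. The thresholds used below are handled in the same way.

\subsection{The Long Jobs Representative Oracle}
\label{sec:LR}

The golden-ratio bound of~\cite[Theorem~2.2]{SST26} also rests on the guess that no machine has two long jobs. Here, dropping the guess improves the ratio.

\begin{theorem}
\label{thm:LR}
\MM\ has a polynomial-time $\frac{\sqrt{17}-1}{2}$-approximation algorithm that queries $\OLR$ once.
\end{theorem}

\begin{proof}
Let $\alpha=\frac{\sqrt{17}-3}{2}$, so that $(1+\alpha)(2+\alpha)=4$, and query with $\ell=\alpha T$. For $i\in M_L$, let $s_i=p_{i,r(i)}$ be the length of the revealed job, so $\ell<s_i\le\cs$. Modify the instance $I_t$ of Lemma~\ref{lem:twin} by deleting the twins and the revealed jobs, and give each $i\in M_L$ the deadline $t-s_i$. For $t\ge\cs$, the rest of $\OPT$ meets all deadlines.

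Apply Corollary~\ref{cor:search} and put each job $r(i)$ back on machine $i$. As before, a machine outside $M_L$ has load at most $\cs+\ell\le(1+\alpha)\cs$. A machine $i\in M_L$ has load at most $s_i+2(\cs-s_i)\le2\cs-\alpha T$. Since
\[
\min\{2T,\;2\cs-\alpha T\}\le\frac{\alpha\cdot2T+2(2\cs-\alpha T)}{\alpha+2}=\frac{4\cs}{2+\alpha}=(1+\alpha)\cs,
\]
the better of this schedule and $\sigma_0$ has ratio at most $1+\alpha=\frac{\sqrt{17}-1}{2}$.
\end{proof}

\section{Restricted Assignment}
\label{sec:RA}

In \RA, the schedule $\sigma_0$ shows that $p_j\le T$ for every job $j$. As observed in~\cite[Theorem~3.1]{SST26}, this leads to a better ratio.

\begin{theorem}[Schieber, Shachnai, and Tamir~\cite{SST26}]
\label{thm:RA}
\RA\ has a polynomial-time $\frac{\sqrt{33}+1}{4}$-approximation algorithm that queries $\OLM$ once.
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} with $\alpha=\frac{\sqrt{33}-3}{4}>\frac12$, which satisfies $(1+\alpha)(\alpha+\frac12)=2$. In the schedule of Lemma~\ref{lem:twin}, a machine outside $M_L$ has load at most $(1+\alpha)\cs$. The further job in part~(ii) now has length at most $T$, so a machine in $M_L$ has load at most $B=2\cs-(2\alpha-1)T$. Finally,
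\[
\min\{2T,\,B\}\le\frac{(\alpha-\frac12)\cdot2T+B}{\alpha+\frac12}=\frac{2\cs}{\alpha+\frac12}=(1+\alpha)\cs,
\]
and $1+\alpha=\frac{\sqrt{33}+1}{4}$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The advice of $\OLM$ can be written into the instance itself, after which the classical rounding applies unchanged. This view also shows where $\sqrt3$ comes from. The bound of Lemma~\ref{lem:twin} is smallest at $\ell=\frac23\cs$, where it gives the ratio $5/3$ of Verschae and Wiese~\cite{VW14}. An algorithm that knows only the lower bound $T$ and queries $\ell=\alpha T$ gets the guarantee $\max\{1+\alpha,\frac{3}{1+\alpha}\}$ instead, and the two terms agree at $\sqrt3$. We do not know whether a single query suffices to reach $5/3$.

\end{document}
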